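\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Span}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the Banach spaces which are Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Banach spaces occur as the Hardy space $H_p(R)$ of a
Riemann surface $R$, for $1\le p<\infty$. Up to arbitrarily small distortion,
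they are the weak$^*$ closed subspaces of $H_p(\bbD)$ which contain the
constants. In particular, for $1<p<\infty$, every nonzero closed subspace of
$L_p[0,1]$ is isomorphic to some $H_p(R)$. It follows that for
$1\le p<\infty$, $p\ne2$, there is a space $H_p(R)$ without the approximation
property, and so without a Schauder basis. We also construct infinite
dimensional spaces $H_p(R)$ with norm one projections of any given finite rank.
\end{abstract}

\maketitle

\section{Introduction}

As a Banach space, the Hardy space $H_p=H_p(\bbD)$ of the unit disc is very
regular. It is isomorphic to $L_p$ if $1<p<\infty$ \cite{Bo}, and it has an
unconditional basis even if $p=1$ \cite{Ma}. Its isometric structure, on the
other hand, is rigid. The first part of the next theorem was conjectured by
Wojtaszczyk (cf.\ \cite{W}) and proved by Lancien, Randrianantoanina and
Ricard. The second part comes from the description of all contractive
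projections on $H_p$ by Fu, Guo and Li.

\begin{theorem}\label{known}
Let $1\le p<\infty$, $p\ne 2$.

(a) \cite[Theorem~3.1]{LRR} A norm one projection of finite rank on $H_p$ has
rank one. Hence $H_p$ has no monotone basis.

(b) \cite[Corollary~1.4]{FGL} A $1$-complemented subspace of $H_p$ of dimension
greater than one is isometric to $H_p$.
\end{theorem}

The question of what happens on other domains is raised in
\cite[Section~4]{LRR}, where it is observed that (a) fails in several variables
(see also \cite{BOS}). In one complex variable the Hardy space $H_p(R)$ is
defined, by means of harmonic majorants, on every Riemann surface $R$. If $R$
is a finite bordered surface, then $H_p(R)$ is isometric to a complemented
subspace of $H_p$ \cite{Fo}, and so it has the bounded approximation property.
For general surfaces the classical theory is mostly concerned with the
existence of nonconstant functions in $H_p(R)$, which depends on $p$ \cite{He},
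and with classes of surfaces on which function theory resembles that of the
disc \cite{Ha}. We are not aware of an earlier description of the Banach spaces
which arise in this way.

There is one obvious restriction. By the uniformization theorem, $H_p(R)$ is
isometric to a subspace of $H_p$ which contains the constants and is weak$^*$
closed. (For $p>1$ the latter just means closed.) Our main result,
Theorem~\ref{main}, says that there is no other restriction: for every
$\eps>0$, every such subspace is $(1+\eps)$-isomorphic to the whole Hardy space
of some Riemann surface. Thus, for $1<p<\infty$, the spaces $H_p(R)$ are, up to
isomorphism, exactly the nonzero closed subspaces of $L_p[0,1]$, and every
nonzero reflexive subspace of $L_1[0,1]$ is isomorphic to some $H_1(R)$.

This has consequences for bases and projections in both directions. For every
$1\le p<\infty$, $p\ne 2$, there is a Hardy space which fails the approximation
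property, and there is one which is almost isometric to $\ell_p$. (For
$p=\infty$ the approximation property fails already on the disc, by a recent
preprint \cite{LS}, which we do not use.) A symmetric version of the
construction shows that Theorem~\ref{known} is false on Riemann surfaces, even
when $H_p(R)$ is isomorphic to $H_p$.

The surface is obtained from the disc by drilling holes and attaching handles
infinitely often. A thin handle joining two points $a$ and $b$ imposes, in the
limit, the relation $f(a)=f(b)$. For the supremum norm this idea is due to
Rochberg \cite{R75,R86}. Relations of this kind define subalgebras, and are far
too special for our purpose. The new point is that for $p<\infty$ one small
hole, surrounded at the right distance by the ends of $n$ handles, imposes a
mean value relation $f(s)=\frac1n\sum f(a_j)$ with arbitrarily placed nodes.
These relations suffice to approximate any weak$^*$ continuous linear
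constraint which is satisfied by the constants.

\section{Preliminaries}

We fix $1\le p<\infty$. Banach spaces are complex, and $B_Y$ is the closed unit
ball of $Y$. Every Riemann surface is connected and has a base point, always
denoted by $o$; in the disc, $o=0$. We write $|f|_K=\sup_K|f|$. For the
standard facts recalled below we refer to \cite{He,Ha}.

\begin{defn}
The space $H_p(R)$ consists of the holomorphic functions $f$ on $R$ such that
$|f|^p$ has a harmonic majorant. If $u$ is the least such majorant, then
$\|f\|_R=u(o)^{1/p}$. The unit ball of $H_p(R)$ is denoted by $B(R)$.
\end{defn}

If the universal cover of $R$ is not the disc, then $H_p(R)=\bbC$. Otherwise
let $\pi:\bbD\to R$ be a covering map with $\pi(0)=o$. Then
$f\mapsto f\circ\pi$ is an isometry from $H_p(R)$ onto the space of functions
in $H_p$ which are invariant under the deck group.

By Harnack's inequality, $B(R)$ is uniformly bounded on each compact subset of
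$R$. Let $\Om_1\subset\Om_2\subset\cdots$ be domains containing $o$ whose union
is $R$. The theorems of Harnack and Montel give the following two facts.
\begin{itemize}
\item[(H1)] For $f$ holomorphic on $R$, the norms $\|f\|_{\Om_n}$ increase to
$\|f\|_R$ (to $\infty$ if $f\notin H_p(R)$).
\item[(H2)] Every sequence $f_n\in B(\Om_n)$ has a subsequence which converges
locally uniformly to an element of $B(R)$.
\end{itemize}

In particular $B(R)$ is compact for locally uniform convergence. Therefore
$H_p(R)$ is the dual of the space $H_p(R)_*$, the closed span in $H_p(R)^*$ of
the point evaluations $\delta_a$ (see \cite{Ka}). The term weak$^*$ will refer
to this duality. On bounded sets, weak$^*$ convergence is locally uniform
convergence. By the Krein--\v{S}mulian theorem, a subspace is weak$^*$ closed
if and only if its unit ball is closed under locally uniform convergence. Every
reflexive subspace is weak$^*$ closed, and so is every closed subspace when
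$p>1$.

\begin{lem}\label{quad}
Let $\la\in H_p(R)_*$ with $\la(1)=0$, let $\mathcal O\subset R$ be a nonempty
open set, and let $\delta>0$. There are $s\in\mathcal O$ and $\kappa>0$ such
that, for every sufficiently large $n$, one can find distinct points
$a_1,\dots,a_n\in\mathcal O\setminus\{s\}$ with
$$\Big\|\la-\kappa\Big(\frac1n\sum_{j=1}^n\delta_{a_j}-\delta_s\Big)\Big\|
<\delta .$$
\end{lem}

\begin{proof}
Take a coordinate disc $\{|z|<2\}$ in $\mathcal O$, with centre $s$. The map
$a\mapsto\delta_a$ is norm continuous, so by Cauchy's formula the Taylor
coefficients $f\mapsto\hat f(k)$ at $s$ belong to $H_p(R)_*$. They separate the
points of $H_p(R)$, hence their span is dense in $H_p(R)_*$. As $\la(1)=0$, we
may therefore assume that $\la(f)=\sum_{k=1}^Nc_k\hat f(k)$. Put
$\beta(\theta)=2\Re\sum_{k=1}^Nc_ke^{-ik\theta}$ and take $\kappa>\max|\beta|$.
Then $d\nu=(1+\beta/\kappa)\,d\theta/2\pi$ is a probability measure with
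positive continuous density on the circle $|z|=1$, and
$$\la(f)=\kappa\Big(\int f\,d\nu-f(s)\Big).$$
Divide the circle into $n$ arcs of $\nu$-measure $1/n$, and let the $a_j$ be
their initial points. As $n\to\infty$, the functionals
$\frac1n\sum\delta_{a_j}$ converge in norm to integration against $\nu$.
\end{proof}

By a {\it finite surface} we mean the interior $S$ of a compact bordered
Riemann surface with nonempty border $\partial S$. Its closure is contained in
a larger open Riemann surface, so bounded holomorphic functions on $S$ take
arbitrary values on a finite set. A holomorphic function $f$ belongs to
$H_p(S)$ as soon as $|f|^p$ has a harmonic majorant near $\partial S$. It then
has boundary values, and
$$\|f\|_S^p=\int_{\partial S}|f|^p\,d\om_S,$$
where $\om_S$ is harmonic measure at $o$.

Let $\Sigma\subset S\setminus\{o\}$ be a finite set. For $c\in\Sigma$ we choose
a coordinate $z_c$ with $z_c(c)=0$, which maps a neighbourhood of $c$ onto
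$\{|z|<3\}$. These neighbourhoods are taken relatively compact, pairwise
disjoint, and away from $o$. We write $f_c$ for a function $f$ expressed in the
coordinate $z_c$. For $0<\rho\le1$ we put
$$S(\rho)=S\setminus\bigcup_{c\in\Sigma}\{|z_c|\le\rho\},\qquad
\Gamma_\rho=\bigcup_{c\in\Sigma}\{|z_c|=\rho\}.$$
Then $S(\rho)$ is a finite surface with border $\partial S\cup\Gamma_\rho$. In
the next two lemmas the constant $M$ does not depend on $\rho$.

\begin{lem}\label{harm}
If $\rho\le1/2$ and $L=\log(1/\rho)$, then
$\om_{S(\rho)}(\Gamma_\rho)\le M/L$, and
$$(1-M/L)\,\om_S\le\om_{S(\rho)}\le\om_S\quad\text{on }\partial S.$$
\end{lem}

\begin{proof}
The sum $g$ of the Green functions of $S$ with poles in $\Sigma$ vanishes on
$\partial S$ and is at least $L$ on $\Gamma_\rho$. Hence
$L\,\om_{S(\rho)}(\Gamma_\rho)\le g(o)$. Next, let $\psi\ge0$ be continuous on
$\partial S$, and let $v$ be its harmonic extension to $S$. Then
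\begin{equation}\label{sweep}
v(o)=\int_{\partial S}\psi\,d\om_{S(\rho)}+\int_{\Gamma_\rho}v\,d\om_{S(\rho)}.
\end{equation}
By Harnack's inequality $v$ is at most a fixed multiple of $v(o)$ on the discs
$|z_c|\le 1$. So the last integral lies between $0$ and $Mv(o)/L$. Since
$v(o)=\int\psi\,d\om_S$, the result follows.
\end{proof}

We will also need to prescribe principal parts. Consider families
$\vp=(\vp_c)_{c\in\Sigma}$ of functions holomorphic for $|z|>\rho$ and
vanishing at $\infty$, where $\rho<1$, and put
$|\vp|=\max_c\max_{|z|=1}|\vp_c(z)|$.

\begin{lem}\label{split}
There is a linear map $\Pi$ which assigns to each such family a holomorphic
function $\Pi\vp$ on $S(\rho)$ with the following properties. The functions
$h_c=(\Pi\vp)_c-\vp_c$ extend holomorphically to $|z|<3$ and vanish at $0$, and
$$|\Pi\vp|\le M|\vp|\ \text{ on }S(1),\qquad
|h_c|\le M|\vp|\ \text{ on }\overline{\bbD}.$$
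\end{lem}

\begin{proof}
Let $\chi$ be a smooth function supported in $|z|<2$ and equal to $1$ for
$|z|\le3/2$, and let $\psi=\sum_c(\chi\vp_c)(z_c)$. The form $\bar\partial\psi$,
extended by zero across the removed discs, is smooth, is supported in a fixed
compact subset of $S$, and is bounded by a multiple of $|\vp|$. Integrating it
against a Cauchy kernel of an open surface containing $\overline S$ \cite{BS},
we get a solution of $\bar\partial v=\bar\partial\psi$ on $S$ which is linear
in $\vp$ and bounded by a multiple of $|\vp|$. After subtracting a linear
combination of fixed bounded holomorphic functions, we may assume that $v=0$ on
$\Sigma$. Put $\Pi\vp=\psi-v$; then $h_c=(\chi-1)\vp_c-v_c$.
\end{proof}

Finally, we introduce the maps by which subspaces will be moved from one
surface to another.

\begin{defn}
Let $S$ be a finite surface, $K\subset S$ a compact set containing $o$, and $Y$
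a weak$^*$ closed subspace of $H_p(S)$ containing $1$. Let $S'$ be a finite
surface in which a neighbourhood of $K$ is conformally embedded, with the same
base point. A linear map $U:Y\to H_p(S')$ is a {\it $(K,\eps)$-transfer} if it
is weak$^*$ continuous on bounded sets, $U1=1$, and for all $f\in Y$
$$e^{-\eps}\|f\|_S\le\|Uf\|_{S'}\le e^{\eps}\|f\|_S,\qquad
|Uf-f|_K\le\eps\|f\|_S .$$
The transfer is {\it tight} if for every $g\in B(S')$ there is $f\in B_Y$ with
$|g-f|_K\le\eps$.
\end{defn}

The range of a transfer is weak$^*$ closed, because its unit ball is the
compact set $B(S')\cap U(e^\eps B_Y)$. If $\eps\le1$, the composition of two
$(K,\eps)$-transfers is a $(K,4\eps)$-transfer.

\section{Main results}

\begin{theorem}\label{main}
Let $1\le p<\infty$, let $E$ be a weak$^*$ closed subspace of $H_p$ containing
the constants, and let $\eps>0$. Then there are an open Riemann surface $R$ and
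an isomorphism $T$ from $E$ onto $H_p(R)$ such that $T1=1$ and
$$e^{-\eps}\|f\|\le\|Tf\|_R\le e^{\eps}\|f\|,\qquad f\in E.$$
Conversely, every space $H_p(R)$ is isometric to such a subspace $E$.
\end{theorem}

\begin{cor}\label{iso}
Let $X$ be a nonzero Banach space.

(a) Let $1<p<\infty$. Then $X$ is isomorphic to some $H_p(R)$ if and only if
$X$ is isomorphic to a subspace of $L_p[0,1]$.

(b) $X$ is isomorphic to some $H_1(R)$ if and only if $X$ is isomorphic to a
weak$^*$ closed subspace of $H_1$. This is the case if $X$ is a reflexive
subspace of $L_1[0,1]$.
\end{cor}

\begin{cor}\label{ap}
Let $1\le p<\infty$, $p\ne2$. There is a Riemann surface $R$ such that $H_p(R)$
fails the approximation property. In particular $H_p(R)$ has no Schauder basis.
\end{cor}

\begin{cor}\label{lp}
Let $1\le p<\infty$, and let $F$ be a closed subspace of $\ell_p$, weak$^*$
closed in $c_0^*$ if $p=1$. For every $\eps>0$, some $H_p(R)$ is
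$(1+\eps)$-isomorphic to $\bbC\oplus_pF$. In particular, some $H_p(R)$ is
$(1+\eps)$-isomorphic to $\ell_p$.
\end{cor}

\begin{theorem}\label{proj}
Let $1\le p<\infty$ and $d\ge2$. There is a Riemann surface $R$ such that
$H_p(R)$ is isomorphic to $H_p$ and has a $1$-complemented subspace of
dimension $d$.
\end{theorem}

The converse part of Theorem~\ref{main} was explained in Section~2, since
invariance under the deck group is preserved by locally uniform limits. The
direct part is proved in four steps. In the first three, $S$ is a finite
surface and $K\subset S$ is a compact set containing $o$.

\medskip\noindent
(a) {\it Attaching handles.}

\begin{lem}\label{handle}
Let $\Sigma\subset S\setminus K$ be a finite set divided into pairs $\{c,c'\}$,
and let
$$N=\{f\in H_p(S):\ f(c)=f(c')\text{ for all }c\in\Sigma\}.$$
For every $\eps>0$ there are a finite surface $S'$ and a $(K,\eps)$-transfer
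from $N$ onto $H_p(S')$.
\end{lem}

\begin{proof}
Choose the coordinate discs disjoint from $K$. For $0<t<1/4$, let $S_t$ be the
surface obtained from $S(t)$ by identifying the annuli $t<|z_c|<1$ and
$t<|z_{c'}|<1$ by the rule $z_cz_{c'}=t$, for each pair. It is a finite surface
with border $\partial S$, and it contains $S(\sqrt t)$. The holomorphic
functions on $S_t$ are the holomorphic functions $F$ on $S(t)$ such that
\begin{equation}\label{glue}
F_c(z)=F_{c'}(t/z),\qquad t<|z|<1,\quad c\in\Sigma .
\end{equation}

We first compare harmonic measures. Let $v$ be the harmonic extension to $S_t$
of a continuous function $\psi\ge0$ on $\partial S$. Harnack's inequality on
the fixed surface $S(1/2)$ bounds $v$ on $\Gamma_1$ by a fixed multiple of
$v(o)$. By the maximum principle the same bound holds on the handles. Thus
\eqref{sweep}, with $\rho=\sqrt t$, shows that
$(1-o(1))\om_{S_t}\le\om_{S(\sqrt t)}\le\om_{S_t}$ on $\partial S$. Together
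with Lemma~\ref{harm}, this gives
\begin{equation}\label{same}
(1-o(1))\,\om_S\le\om_{S_t}\le(1+o(1))\,\om_S\qquad(t\to0).
\end{equation}

Let $\mathcal A$ be the Banach space of families $u=(u_c)_{c\in\Sigma}$ of
bounded holomorphic functions on $\bbD$ vanishing at $0$, with the supremum
norm. For $u\in\mathcal A$ put $u^t_c(z)=u_{c'}(t/z)$, $|z|>t$. By Schwarz's
lemma, $|u^t|\le t\|u\|$. Let $A_tu\in\mathcal A$ be the family $(h_c)$ given
by Lemma~\ref{split} for $\vp=u^t$. Then $\|A_t\|\le Mt$, and we assume that
$Mt\le1/2$. For $f\in N$ define
\begin{equation}\label{defW}
u=(I-A_t)^{-1}\big(f_c-f(c)\big)_{c\in\Sigma},\qquad W_tf=f+\Pi u^t .
\end{equation}
For $t<|z|<1$ we have
$$(W_tf)_c(z)=f_c(z)+(A_tu)_c(z)+u_c^t(z)=f(c)+u_c(z)+u_{c'}(t/z).$$
Since $f(c)=f(c')$, the function $W_tf$ satisfies \eqref{glue}. Moreover
$W_t1=1$ and $|W_tf-f|=O(t\|f\|_S)$ on $S(1)$. The map $f\mapsto u$ is weak$^*$
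to norm continuous on bounded sets. In view of \eqref{same}, $W_t$ is a
$(K,\eps)$-transfer from $N$ to $H_p(S_t)$ when $t$ is small.

It remains to see that $W_t$ is onto. Let $F\in H_p(S_t)$. Split the Laurent
series of $F_c$ in $t<|z|<3$ as $F_c=\kappa_c+u_c+\vp_c$, where $\kappa_c$ is
constant, $u_c$ contains the positive powers and $\vp_c$ the negative ones.
Then $u\in\mathcal A$, and \eqref{glue} says that $\kappa_c=\kappa_{c'}$ and
$\vp=u^t$. Hence $f=F-\Pi u^t$ extends holomorphically to $S$, with
$f_c=\kappa_c+u_c-(A_tu)_c$ on $\bbD$. Near $\partial S$ it differs from $F$ by
a bounded function. So $f\in N$, and $W_tf=F$ by \eqref{defW}.
\end{proof}

\medskip\noindent
(b) {\it Imposing mean value relations.}

\smallskip
This is the main step. Around a hole of radius $\rho$ we place $n$ points on a
circle of radius $\rho/r$. The hole has harmonic measure of order $1/L$, where
$L=\log(1/\rho)$. A pole of order $k$ in the hole, of size one at the $n$
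points, therefore has norm about $L^{-1/p}r^{-k}$. We choose $r$ so that this
is very small for $k<n$ and very large for $k\ge n$. The values at the $n$
points are then practically free, except that their mean is prescribed.

\begin{lem}\label{hole}
Let $n\ge2$, let $s_i$ and $a_{ij}$ $(1\le i\le m$, $1\le j\le n)$ be distinct
points of $S\setminus K$, and let
$$Z=\Big\{f\in H_p(S):\ f(s_i)=\frac1n\sum_{j=1}^nf(a_{ij})
\text{ for }1\le i\le m\Big\}.$$
For every $\eps>0$, the space $Z$ admits a tight $(K,\eps)$-transfer.
\end{lem}

\begin{proof}
Take $\Sigma=\{s_1,\dots,s_m\}$, with coordinate discs which avoid $K$ and all
the points $a_{ij}$. We use the index $i$ in place of $s_i$. For small
$\rho>0$ define $L$, $r$ and $\sigma$ by
$$L=\log(1/\rho),\qquad r^{\,n-1/2}=L^{-1/p},\qquad\sigma=\rho/r .$$
Then $\sigma>\rho$, both $r$ and $\sigma$ tend to $0$ with $\rho$, and
\begin{equation}\label{balance}
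L^{-1/p}r^{1-n}=L^{1/p}r^{n}=r^{1/2}.
\end{equation}
Below, implied constants do not depend on $\rho$ or on the function considered.
Let $\zeta=e^{2\pi\sqrt{-1}/n}$, and let $b_{ij}\in S(\rho)$ be the point with
$z_i=\sigma\zeta^j$. Define $D:H_p(S(\rho))\to\bbC^{mn}$ by
$$DF=\big(F(b_{ij})-F(a_{ij})\big)_{i,j},$$
and let $N_\rho=\ker D$. Fix $0<\eta\le 1$.

\smallskip
{\it Claim 1. For small $\rho$ there is a $(K,\eta)$-transfer
$V:Z\to H_p(S(\rho))$ with range in $N_\rho$.}

Fix bounded holomorphic functions $e_1,\dots,e_m$ on $S$ such that
$e_i(s_i)=1$ and $e_i$ vanishes at the other points $s_l$ and at all the points
$a_{lj}$. For $\alpha=(\alpha_{ik})\in\bbC^{mn}$, where $0\le k\le n-1$, put
$$\Phi\alpha=\sum_{i=1}^m\alpha_{i0}e_i+\Pi\vp,\qquad
\vp_i(z)=\sum_{k=1}^{n-1}\alpha_{ik}(\sigma/z)^k .$$
This is a bounded holomorphic function on $S(\rho)$. Since
$|\vp|=O(\sigma|\alpha|)$, Lemma~\ref{split} gives
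\begin{equation}\label{dft}
(D\Phi\alpha)_{ij}=\sum_{k=0}^{n-1}\alpha_{ik}\zeta^{-jk}+O(\sigma|\alpha|).
\end{equation}
The main term is a discrete Fourier transform. So, for small $\rho$, the map
$D\Phi$ is invertible, and its inverse is bounded independently of $\rho$. For
$f\in Z$ put
$$\alpha=(D\Phi)^{-1}Df,\qquad Vf=f-\Phi\alpha .$$
Then $Vf\in N_\rho$, $V1=1$, and $V$ is weak$^*$ continuous on bounded sets.

Let $\|f\|_S=1$. Then $|\alpha|=O(1)$. As $f(b_{ij})=f(s_i)+O(\sigma)$ and
$f\in Z$, the mean of $(Df)_{ij}$ over $j$ is $O(\sigma)$. Averaging
\eqref{dft} over $j$, we find that $\alpha_{i0}=O(\sigma)$. Consequently
$$|Vf-f|=O(\sigma)\ \text{ on }S(1),\qquad
|Vf|=O(r^{1-n})\ \text{ on }\Gamma_\rho .$$
By Lemma~\ref{harm} and \eqref{balance},
$$\int_{\partial S}|Vf|^p\,d\om_{S(\rho)}=1+O(\sigma+1/L),\qquad
\int_{\Gamma_\rho}|Vf|^p\,d\om_{S(\rho)}=O(r^{p/2}).$$
This proves Claim 1.

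\smallskip
{\it Claim 2. For small $\rho$ and every $F\in B_{N_\rho}$ there is $f\in B_Z$
with $|F-f|_K\le\eta$.}

Let $F\in B_{N_\rho}$, and let $u$ be the least harmonic majorant of $|F|^p$ on
$S(\rho)$. For $\rho<x<3$, the mean of $u$ over the circle $|z_i|=x$ has the
form $\mu_0+\mu_1\log(1/x)$. Harnack's inequality on $S(1/2)$ gives
$\mu_0=O(1)$. Since the mean is nonnegative at $x=2$, we have
$\mu_1\le\mu_0/\log2$. So the mean of $|F|^p$ over this circle is
$O(1+\log(1/x))$ for $\rho<x\le1$. Taking $x=1$, and then letting $x$ decrease
to $\rho$, we obtain for the Laurent coefficients of $F_i$
\begin{equation}\label{laurent}
\hat F_i(k)=O(1),\qquad\hat F_i(-k)=O(L^{1/p}\rho^k),
\end{equation}
uniformly in $k\ge1$. Since $DF=0$, it follows from \eqref{laurent} and
\eqref{balance} that
\begin{equation}\label{mean}
\begin{split}
\frac1n\sum_{j=1}^nF(a_{ij})&=\frac1n\sum_{j=1}^nF(b_{ij})
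=\sum_{l\in\mathbb Z}\hat F_i(ln)\sigma^{ln}\\
&=\hat F_i(0)+O(\sigma^n)+O(r^{1/2}).
\end{split}
\end{equation}

Suppose that the claim fails for a sequence $\rho_\nu$ decreasing to $0$ and
functions $F_\nu\in B_{N_{\rho_\nu}}$. By (H2) we may assume that $F_\nu$
converges locally uniformly on $S\setminus\Sigma$ to some
$f\in B(S\setminus\Sigma)$. The Laurent coefficients converge too, so by
\eqref{laurent} $f$ extends holomorphically to $S$. Thus $f\in H_p(S)$. By
Lemma~\ref{harm}, $(1-M/L)\|f\|_S^p\le\|f\|^p_{S(\rho)}\le1$ for all small
$\rho$, so $\|f\|_S\le1$. By \eqref{mean}, $f\in Z$. As $F_\nu\to f$ uniformly
on $K$, we have a contradiction, and Claim 2 is proved.

\smallskip
Now fix $\rho$ for which both claims hold. Lemma~\ref{handle}, applied to the
surface $S(\rho)$ and the pairs $\{a_{ij},b_{ij}\}$, gives a
$(K,\eta)$-transfer $W$ from $N_\rho$ onto some $H_p(S')$. Then $WV$ is a
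$(K,4\eta)$-transfer of $Z$. If $g\in B(S')$, then $g=WF$ with
$F\in e^\eta B_{N_\rho}$, and $|g-F|_K\le\eta e^\eta$. By Claim 2 there is
$f\in B_Z$ with $|F-e^\eta f|_K\le\eta e^\eta$. Hence
$$|g-f|_K\le2\eta e^\eta+(e^\eta-1)\sup_{h\in B(S)}|h|_K .$$
If $\eta$ is small enough, $WV$ is a tight $(K,\eps)$-transfer.
\end{proof}

\medskip\noindent
(c) {\it Imposing arbitrary relations.}

\begin{prop}\label{tight}
Every weak$^*$ closed subspace $Y$ of $H_p(S)$ containing $1$ admits a tight
$(K,\eps)$-transfer, for every $\eps>0$.
\end{prop}

\begin{proof}
Let $\eta=\min(1,\eps/4)$ and
$$Q=\{f\in B(S):\ |f-y|_K\ge\eta\text{ for all }y\in B_Y\}.$$
If $Q$ is empty, the inclusion of $Y$ in $H_p(S)$ is the required transfer.
Otherwise $Q$ is a nonempty weak$^*$ compact set disjoint from $Y$. Since $Y$
is weak$^*$ closed, there are $\la_1,\dots,\la_m\in H_p(S)_*$ which vanish on
$Y$ and have no common zero in $Q$. Passing to a basis of their span, we may
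assume that they are linearly independent. Fix $g_1,\dots,g_m\in H_p(S)$
biorthogonal to them. By compactness there is $\gamma>0$ such that
$\max_i|\la_i|\ge\gamma$ on $Q$.

Let $0<\delta<\gamma$, and choose disjoint nonempty open sets
$\mathcal O_1,\dots,\mathcal O_m$ in $S\setminus K$. As $\la_i(1)=0$,
Lemma~\ref{quad} gives an integer $n\ge2$ and functionals
$$\la_i'=\kappa_i\Big(\frac1n\sum_{j=1}^n\delta_{a_{ij}}-\delta_{s_i}\Big),
\qquad\|\la_i-\la_i'\|<\delta,$$
with $\kappa_i>0$ and with distinct points $s_i,a_{ij}\in\mathcal O_i$. Their
common kernel is the space $Z$ of Lemma~\ref{hole}. On $B_Z$ we have
$|\la_i|<\gamma$ for all $i$, so $B_Z$ does not meet $Q$.

For small $\delta$ the matrix $(\la_i'(g_l))$ is close to the identity. So the
span of the $g_l$ contains a system $(g_i')$ biorthogonal to $(\la_i')$, which
stays bounded as $\delta\to0$. The map
$$Jf=f-\sum_{i=1}^m\la_i'(f)g_i'$$
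sends $Y$ into $Z$, is weak$^*$ continuous, and fixes $1$. For $f\in Y$ we have
$|\la_i'(f)|\le\delta\|f\|_S$, whence $\|Jf-f\|_S=O(\delta\|f\|_S)$. We fix
$\delta$ so small that $J$ is a $(K,\eta)$-transfer from $Y$ to $H_p(S)$.

By Lemma~\ref{hole} there is a tight $(K,\eta)$-transfer $U:Z\to H_p(S')$. Then
$UJ$ is a $(K,\eps)$-transfer of $Y$. On $K$, every element of $B(S')$ is
within $\eta$ of an element of $B_Z$, and this in turn is within $\eta$ of an
element of $B_Y$. So $UJ$ is tight.
\end{proof}

\medskip\noindent
(d) {\it Passing to the limit.}

\smallskip
Each application of Proposition~\ref{tight} creates new boundary circles, and
with them new unwanted functions. These are dealt with at the following stages.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\eps_n>0$ with $\sum_{n\ge0}\eps_n\le\eps$, and a norm dense sequence
$(x_k)$ in $E$. We construct finite surfaces $S_n$, relatively compact domains
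$\Om_n\subset S_n$ containing $o$, weak$^*$ closed subspaces
$E_n\subset H_p(S_n)$, and isomorphisms $T_n$ from $E$ onto $E_n$ with
$T_n1=1$. We start with $S_0=\bbD$, $\Om_0=\frac12\bbD$, $E_0=E$ and $T_0=I$.

Given the objects of index $n$, Proposition~\ref{tight} provides a finite
surface $S_{n+1}$ and a tight $(\overline{\Om}_n,\eps_n)$-transfer
$U_n:E_n\to H_p(S_{n+1})$. Put $E_{n+1}=U_nE_n$ and $T_{n+1}=U_nT_n$. Take an
exhaustion of $S_{n+1}$ by relatively compact domains, and let $\Om_{n+1}$ be a
member of it so large that:
\begin{itemize}
\item[(i)] $\overline{\Om}_n\subset\Om_{n+1}$;
\item[(ii)] $\|T_{n+1}x_k\|_{\Om_{n+1}}\ge\|T_{n+1}x_k\|_{S_{n+1}}-\eps_n$ for
$k\le n$;
\item[(iii)] for every $g\in B(\Om_{n+1})$ there is $f\in B_{E_n}$ with
$|g-f|_{\Om_n}\le2\eps_n$.
\end{itemize}
Condition (ii) holds for all large members by (H1). So does (iii), since
otherwise (H2) would produce an element of $B(S_{n+1})$ contradicting the
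tightness of $U_n$. This completes the induction. Note that
\begin{equation}\label{Tn}
e^{-\eps}\|x\|\le\|T_nx\|_{S_n}\le e^\eps\|x\|,\qquad x\in E.
\end{equation}

By (i), the $\Om_n$ form a strictly increasing sequence of Riemann surfaces,
each open in the next. Their union $R$ is an open Riemann surface. For $l\ge n$
we have $|T_{l+1}x-T_lx|_{\Om_n}\le\eps_le^\eps\|x\|$. Hence $T_lx$ converges
locally uniformly on $R$ to a holomorphic function $Tx$, and
\begin{equation}\label{tail}
|Tx-T_nx|_{\Om_n}\le\eta_n\|x\|,\qquad
\eta_n=e^\eps\sum_{l\ge n}\eps_l\longrightarrow0 .
\end{equation}
The map $T$ is linear and $T1=1$. By \eqref{Tn} and \eqref{tail},
$\|Tx\|_{\Om_n}\le(e^\eps+\eta_n)\|x\|$, so $\|Tx\|_R\le e^\eps\|x\|$ by (H1).
For $n\ge k$, condition (ii) gives
$$\|Tx_k\|_R\ge\|T_{n+1}x_k\|_{\Om_{n+1}}-\eta_{n+1}\|x_k\|
\ge(e^{-\eps}-\eta_{n+1})\|x_k\|-\eps_n .$$
Letting $n\to\infty$ and using density, we get $\|Tx\|_R\ge e^{-\eps}\|x\|$ for
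all $x\in E$. Each $T_n$ is weak$^*$ continuous on bounded sets, and by
\eqref{tail} the same is true of $T$.

Finally we show that $T$ is onto. Let $g\in B(R)$. Its restriction to
$\Om_{n+1}$ lies in $B(\Om_{n+1})$. By (iii) and \eqref{Tn} there is $y_n\in E$
with $\|y_n\|\le e^\eps$ and $|g-T_ny_n|_{\Om_n}\le2\eps_n$. By \eqref{tail},
$Ty_n\to g$ locally uniformly on $R$. Since $E$ is weak$^*$ closed, a
subsequence of $(y_n)$ converges weak$^*$ to some $y\in E$, and $Ty=g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iso}]
The conditions are necessary by the converse part of Theorem~\ref{main}. Let
$X$ be a nonzero weak$^*$ closed subspace of $H_p$, and let $X_0$ be the kernel
in $X$ of a point evaluation which does not vanish on $X$. Then $E=\bbC+zX_0$
is weak$^*$ closed and isomorphic to $X$. By Theorem~\ref{main}, $X$ is
isomorphic to some $H_p(R)$. To conclude, recall that $L_p[0,1]$ is isomorphic
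to $H_p$ for $1<p<\infty$ \cite{Bo}, that every reflexive subspace of
$L_1[0,1]$ is isomorphic to a subspace of $H_1$ \cite{KP}, and that reflexive
subspaces are weak$^*$ closed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ap}]
For $1<q<\infty$, $q\ne2$, the space $\ell_q$ has a closed subspace $X_q$
without the approximation property (\cite{Da} for $q>2$, \cite{Sz} for $q<2$).
If $p>1$, apply Corollary~\ref{iso} to $X_p$. If $p=1$, apply it to $X_{3/2}$,
which is reflexive and embeds in $L_1[0,1]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lp}]
Let $h_0=1$ and $h_j(z)=\big((1-w_j^2)/(1-w_jz)^2\big)^{1/p}$ for $j\ge1$,
where $0<w_j<1$. On the circle, $|h_j|^p$ is the Poisson kernel at $w_j$. Given
$\eta>0$, if $w_j\to1$ fast enough, there are disjoint subsets $A_0,A_1,\dots$
of the circle with $\sum_j\|h_j-h_j1_{A_j}\|_p<\eta$. So $x\mapsto\sum x_jh_j$
embeds $\bbC\oplus_p\ell_p$ in $H_p$, with distortion as close to $1$ as we
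wish. The embedding is weak$^*$ continuous on bounded sets, because
$h_j(z)\to0$ for $z\in\bbD$. Apply Theorem~\ref{main} to the image of
$\bbC\oplus_pF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{proj}]
We repeat the construction in the presence of a symmetry. Suppose that the
finite surface $S$ has a conformal involution $\tau$, other than the identity,
which fixes $o$. Composition with $\tau$ is an isometry of $H_p(S)$, and it
induces an isometry of $H_p(S)_*$. Every invariant subspace $Y$ is the sum of
its even part $Y^+$ and its odd part $Y^-$. We call $Y$ {\it balanced} if $Y^+$
and $Y^-$ have infinite codimension in $H_p(S)^+$ and $H_p(S)^-$ respectively.

We claim that if, in Proposition~\ref{tight}, $K$ is invariant and $Y$ is
invariant and balanced, then $S'$ can be chosen with an involution which agrees
with $\tau$ near $K$, in such a way that the transfer commutes with the
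involutions and has balanced range.

Indeed, since $Y$ is balanced, the even and odd parts of its annihilator in
$H_p(S)_*$ are infinite dimensional. So we can enlarge the span of the $\la_i$
to a subspace of the annihilator with a basis made of equally many even
functionals $\xi_k$ and odd functionals $\xi_k'$. We take for the $\la_i$ the
functionals $\xi_k\pm\xi_k'$, which $\tau$ exchanges in pairs. We choose the
sets $\mathcal O_i$ so that $\tau$ exchanges them in the same way. We choose
$g_i$, $\kappa_i$, $s_i$, $a_{ij}$ and $e_i$ for one index of each pair, and
transport them by $\tau$ to the other. In both Lemma~\ref{hole} and
Lemma~\ref{handle}, $\tau$ then acts on $\Sigma$ without fixed points, and we
choose the coordinates so that $z_{\tau c}=z_c\circ\tau$. In particular $\tau$
permutes the pairs $\{a_{ij},b_{ij}\}$. We also replace $\Pi$ by its average
with the map $\vp\mapsto\big(\Pi(\vp_{\tau c})_c\big)\circ\tau$, which has the
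same properties. With these choices the new surfaces inherit the involution,
and the formulas which define $J$, $V$ and $W$ commute with it.

To see that the range is balanced, note that $VJ$ differs from the inclusion of
$Y$ in $H_p(S(\rho))$ by an operator of finite rank. So $(VJY)^+$ lies in the
sum of $Y^+$ and a finite dimensional space. On the other hand $N_\rho^+$
contains a subspace of finite codimension of $H_p(S)^+$. If $(VJY)^+$ had
finite codimension in $N_\rho^+$, then $Y^+$ would have finite codimension in
$H_p(S)^+$, which is false. The same holds for the odd parts. Since $W$ is an
equivariant isomorphism from $N_\rho$ onto $H_p(S')$, the claim follows.

Now let $\tau(z)=-z$ on $\bbD$ and
$$E=\Span\{1,z^2,\dots,z^{2d-2}\}+\{zf(z^4):\ f\in H_p\}.$$
This space is weak$^*$ closed, invariant and balanced. It is isomorphic to
$H_p$, and $\dim E^+=d$. Carry out step (d) using the claim at each stage, with
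the exhaustions given by the superlevel sets of the Green function with pole
$o$, which are invariant. The surface $R$ then has a conformal involution
$\tau$ fixing $o$, and the isomorphism $T:E\to H_p(R)$ commutes with the
involutions. Therefore $f\mapsto\frac12(f+f\circ\tau)$ is a norm one projection
from $H_p(R)$ onto the $d$-dimensional space $T(E^+)$.
\end{proof}

\section{Comments}

One cannot take $\eps=0$ in Theorem~\ref{main}. Suppose that $p$ is not an even
integer, and that $T$ is an isometry from $\Span\{1,z\}$ onto $H_p(R)$ with
$T1=1$. Let $g\in H_p$ be the lift of $Tz$ to the disc. Then
$\|1+wg\|_p=\|1+wz\|_p$ for all $w\in\bbC$. By Rudin's theorem \cite{Ru}, $g$
and $z$ have the same distribution on the circle. So $Tz$ is bounded and
nonconstant, and its powers span an infinite dimensional subspace of $H_p(R)$,
which is absurd.

\smallskip

Theorem~\ref{main} can also be read on the circle. Every weak$^*$ closed
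subspace of $H_p$ containing the constants is almost isometric to the space of
functions in $H_p$ invariant under a suitable Fuchsian group. For the groups
given by Corollary~\ref{ap}, this space is not complemented in $H_p$ and is not
even isomorphic to a complemented subspace of a space with a basis.

\smallskip

Handles are used in an essential way in our construction. We do not know
whether the space $H_p(\Om)$ of a plane domain $\Om$ can fail the approximation
property for some $p<\infty$. Nor do we know whether, for $p\ne2$, an infinite
dimensional space $H_p(R)$ can have a monotone basis. By Corollary~\ref{lp}, it
can have a basis whose unconditional constant is as close to one as we wish.

\end{document}
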